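\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\ee}{\mathbf e}

\title[Localized standing waves near a Dirac point]{Dirac solitons and the classification of localized standing waves in one--dimensional periodic NLS equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the stationary cubic nonlinear Schr\"odinger (NLS) equation on the line, near a Dirac point of a periodic potential that is opened by a small periodic perturbation. The potentials are only bounded, and no symmetry or non--degeneracy is assumed. We prove that localized solutions exist exactly when the frequency lies in the gap or at its lower edge. Every such solution, with no a priori restriction on its size, is a train of well separated copies of an explicit solution of a nonlinear Dirac (NLD) equation. There are at least two solutions with a single bump, and every ground state has a single bump. The relative error of the NLD approximation is of the order of the distance from the frequency to the upper edge, uniformly in the gap, and this order is optimal.
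\end{abstract}

\maketitle

\noindent{\footnotesize AMS Subject Classification: 35Q55, 35Q51, 34C37, 37J40}

\noindent{\footnotesize Keywords: Dirac solitons, Dirac points, gap solitons, normal forms, invariant curves}

\section{Introduction and main results}

The purpose of this paper is to describe all localized solutions of
\begin{equation}\label{NLS}
(\HH+Q-\mu)u=|u|^2u\quad\text{on }\R,\qquad \HH:=-\partial_x^2+V,
\end{equation}
when $V$ and $Q$ are $1$--periodic, $Q$ is small, and $\mu$ is close to the energy $\mu_*$ of a \emph{Dirac point} of $\HH$. At such a point two spectral bands cross linearly, and $Q$ typically separates them by a narrow gap \cite{FLW}. Standing waves with frequency in this gap are expected to be slow modulations of two Bloch waves, with amplitudes solving an NLD equation, also called a coupled--mode system.

For $V\equiv0$ and even $Q$ this was proved by Pelinovsky and Schneider \cite{PS07}. For nontrivial $V$, effective systems were derived formally in \cite{Do}, and the time--dependent approximation is justified on long finite intervals in \cite{DH,Da}. The result closest to ours is due to Borrelli, Danesi, Dovetta and Tentarelli \cite{BDDT}. They take $Q=\delta W$, where $V$ and $W$ are smooth and even, $V(\cdot+\frac12)=V$, $W(\cdot+\frac12)=-W$, and $W$ opens the gap at first order. For $\mu=\mu_*+\delta\mu_\sharp$, with $\mu_\sharp$ fixed inside the limiting gap, they construct one branch of \emph{Dirac solitons} at $H^2$--distance $O(\delta)$ from the NLD ansatz. In both \cite{PS07} and \cite{BDDT}, parity is used to remove the translation mode from the linearized NLD equation.

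Variational methods give solutions without symmetry, in open gaps \cite{Pa} and at the left endpoint of a gap \cite{BD,Me}, but they do not identify the profile. Two families of solitons near a band edge are found by asymptotic methods in \cite{PSK}, and multi--bump solutions are built from non--degenerate ones in \cite{BdR}.

\medskip
We improve the main theorem of \cite{BDDT} in four ways. We remove all the hypotheses on $V$ and $W$ listed above. We cover the exact range of frequencies for which solutions exist, with uniform constants. We find the optimal error. Finally, we prove a converse: the NLD equation describes \emph{every} localized solution of \eqref{NLS}.

\subsection{Setting and main results}

We use the following conventions:
\begin{enumerate}
\item $J:=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, $\sigma_1:=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $\sigma_3:=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, and $\langle f,g\rangle:=\int_0^1f\bar g$;
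\item unless otherwise stated, $c,C>0$ and the constants in $O(\cdot)$ and $\simeq$ depend only on $V$ and $\mu_*$;
\item a \emph{localized solution} is a nonzero solution in $H^1(\R)$; two solutions are \emph{geometrically distinct} if they do not differ by an integer translation and a constant phase.
\end{enumerate}

\begin{assumption}[on $V$]\label{ass:V}
$V\in L^\infty(\R)$ is real and $1$--periodic, and there is $\varsigma\in\{\pm1\}$ such that all solutions of $\HH f=\mu_*f$ satisfy $f(x+1)=\varsigma f(x)$.
\end{assumption}

Thus $\mu_*$ is any double periodic or antiperiodic eigenvalue. We fix a pair $\varphi=(\varphi_1,\varphi_2)$ of real solutions, orthonormal in $L^2(0,1)$ and ordered so that the Wronskian $c_\sharp:=\varphi_1\varphi_2'-\varphi_2\varphi_1'$ is positive.

\begin{assumption}[on $Q$ and $\mu$]\label{ass:Q}
$Q\in L^\infty(\R)$ is real and $1$--periodic, $\|Q\|_\infty\le\rho$ and $|\mu-\mu_*|\le\rho$, where $\rho>0$ is small enough in terms of $V$ and $\mu_*$.
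\end{assumption}

Both assumptions are in force throughout. Under the perturbation, $\mu_*$ splits into two eigenvalues $\mu^-\le\mu^+$, the edges of a possibly empty gap of $\HH+Q$. In Section \ref{sec:floquet} we define numbers
\begin{equation}\label{eq:ab}
a=\frac{\mu^+-\mu}{c_\sharp}\,(1+O(\rho)),\qquad b=\frac{\mu-\mu^-}{c_\sharp}\,(1+O(\rho))
\end{equation}
and a Floquet matrix $P(x)=\varsigma P(x+1)$, bounded together with its inverse, whose first row $\phi$ is close to a rotation of $\varphi$. For real $u$, the substitution
\[
(u,u')^T=P(x)z,\qquad\text{so that}\quad u=\phi\cdot z,
\]
turns \eqref{NLS} exactly into
\begin{equation}\label{eq:ham}
z'=J\nabla_z H,\qquad H:=\tfrac12(bz_2^2-az_1^2)+G(x,z),\qquad G(x,z):=\frac{(\phi(x)\cdot z)^4}{4c_\sharp}.
\end{equation}
Let $\bar G(z):=\int_0^1G(x,z)\,dx$. The effective equation is
\begin{equation}\label{NLD}
Z'=J\nabla E(Z),\qquad E(z):=\tfrac12(bz_2^2-az_1^2)+\bar G(z).
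\end{equation}
This is the NLD equation in real form. Indeed, put $\Psi_\pm:=(Z_1\mp iZ_2)/\sqrt2$, $\Phi_\pm:=(\phi_1\pm i\phi_2)/\sqrt2$ and $U:=\Psi_-\Phi_-+\Psi_+\Phi_+$. Then \eqref{NLD} reads
\[
\Big(ic_\sharp\sigma_3\partial_x+\frac{c_\sharp(a+b)}2\,\sigma_1+\frac{c_\sharp(a-b)}2\Big)\begin{pmatrix}\Psi_-\\ \Psi_+\end{pmatrix}=\begin{pmatrix}\langle U^3,\Phi_-\rangle\\ \langle U^3,\Phi_+\rangle\end{pmatrix},
\]
where the brackets act on the variable of $\Phi_\pm$ only.

We first solve \eqref{NLD}. For $a>0$ and $b\ge0$ set $\kappa:=\sqrt{ab}$ and $\omega:=\sqrt{a(a+b)}$. If $b=0$, read $\sinh(\kappa x)/\kappa$ and $\tanh(\kappa x)/\kappa$ as $x$.

\begin{theorem}[Solutions to \eqref{NLD}]\label{thm:NLD}
Let $a>0$ and $b\geq0$. The nonzero real solutions of \eqref{NLD} that vanish at infinity are $\pm Z(\cdot-\xi)$, $\xi\in\R$, where
\begin{equation}\label{eq:Z}
Z(x):=\frac{\sqrt{2ac_\sharp}\;\ee(x)}{\|\phi(\cdot)\cdot\ee(x)\|_{L^4(0,1)}^2},\qquad \ee(x):=\Big(\cosh\kappa x,\,-a\,\frac{\sinh\kappa x}{\kappa}\Big).
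\end{equation}
Moreover, $|Z(x)|^2\simeq M(x):=a\big/\big(1+\omega^2\kappa^{-2}\sinh^2\kappa x\big)$.
\end{theorem}

Formulas of this type are classical for coupled--mode systems, see e.g.\ \cite{CP}. Our main results are the next two theorems.

\begin{theorem}[Classification]\label{thm:class}
Equation \eqref{NLS} has a localized solution if and only if $\mu^-\le\mu<\mu^+$. Each localized solution is real up to a constant phase. For each real one there are $n\ge1$, signs $\varepsilon_j$ and points $-\infty=x_0<\xi_1<x_1<\dots<\xi_n<x_n=+\infty$ such that
\begin{align}
|z(x)-\varepsilon_jZ(x-\xi_j)|&\le Ca^{3/2}&& (x_{j-1}<x<x_j,\ 1\le j\le n),\label{eq:train}\\
|Z(x_j-\xi_j)|+|Z(x_j-\xi_{j+1})|&\le Ca^{3/2}&& (1\le j<n).\label{eq:sep}
\end{align}
\end{theorem}

The constant $C$ does not depend on $n$. Since $|Z(0)|\simeq a^{1/2}\gg a^{3/2}$, the number $n$ of bumps is determined by $u$. We call $u$ a \emph{Dirac soliton} if it is real and $n=1$.

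\begin{theorem}[Dirac solitons for \eqref{NLS}]\label{thm:sol}
Let $\mu^-\le\mu<\mu^+$.
\begin{enumerate}
\item There are at least two geometrically distinct Dirac solitons. Every Dirac soliton satisfies, for some sign and some $\xi\in\R$,
\begin{equation}\label{eq:rel}
|z(x)\mp Z(x-\xi)|\le Ca\,|Z(x-\xi)|\qquad\forall x\in\R.
\end{equation}
\item The errors in \eqref{eq:train} and \eqref{eq:rel} are optimal: for every real solution, every $\xi$ and both signs, $\max_{[\xi,\xi+1]}|z\mp Z(\cdot-\xi)|\ge ca^{3/2}$.
\item The action $\frac14\|u\|_{L^4}^4$ and the mass $\|u\|_{L^2}^2$ attain their minima on the set of localized solutions, and all real minimizers are Dirac solitons.
\item If $V$ and $Q$ are even, then for $\xi=0$ and for $\xi=\frac12$ there is, up to sign, exactly one Dirac soliton with $|u(\xi+x)|=|u(\xi-x)|$. It satisfies \eqref{eq:rel} with this $\xi$. As an element of $H^2(\R)$, it depends continuously on $\mu$ and on the even potential $Q\in L^\infty$.
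\item Either all real localized solutions are Dirac solitons and, up to sign, they form a continuous family parametrized by $\xi\in\R$, or for every $n\geq2$ there are infinitely many geometrically distinct solutions with $n$ bumps.
\end{enumerate}
\end{theorem}

\begin{remark}
Only $a$ enters the errors, so the gap may open at any order in $Q$. At the lower edge $b=0$, and \eqref{eq:rel} gives $H^2$--solutions with the algebraic decay $|u|+|u'|\simeq\sqrt a/(1+a|x-\xi|)$.
\end{remark}

To compare with \cite{BDDT}, let $Q=\delta W$ with $W\in L^\infty(\R)$ real and $1$--periodic. Let $w_\sharp\pm\vartheta_\sharp$ be the eigenvalues of the matrix $(\langle W\varphi_i,\varphi_j\rangle)$, and suppose $\vartheta_\sharp>0$. Rotate $\varphi$ so that this matrix is $\operatorname{diag}(w_\sharp+\vartheta_\sharp,w_\sharp-\vartheta_\sharp)$. For $\mu_\sharp\in[w_\sharp-\vartheta_\sharp,w_\sharp+\vartheta_\sharp)$, let $Z_\sharp$ be given by \eqref{eq:Z} with $(a,b,\phi)$ replaced by $(a_\sharp,b_\sharp,\varphi)$, where
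\[
c_\sharp a_\sharp:=w_\sharp+\vartheta_\sharp-\mu_\sharp,\qquad c_\sharp b_\sharp:=\mu_\sharp-w_\sharp+\vartheta_\sharp .
\]
The two--scale ansatz is $U_\delta(x):=\sqrt\delta\,\varphi(x)\cdot Z_\sharp(\delta x)$.

\begin{corol}\label{cor}
For small $\delta>0$, every Dirac soliton $u$ satisfies the following, up to a sign and an integer translation.
\begin{enumerate}
\item If $\mu$ divides $[\mu^-,\mu^+]$ in the same ratio as $\mu_\sharp$ divides $[w_\sharp-\vartheta_\sharp,w_\sharp+\vartheta_\sharp]$, then $\|u-U_\delta\|_{H^2}\le C\delta\|U_\delta\|_{L^2}$. The constant and the threshold for $\delta$ depend on $W$ but not on $\mu_\sharp$.
\item If $\mu=\mu_*+\delta\mu_\sharp$ with $|\mu_\sharp-w_\sharp|<\vartheta_\sharp$ fixed, then $c\delta\le\|u-U_\delta\|_{H^2}\le C\delta$, with constants depending also on $W$ and $\mu_\sharp$.
\end{enumerate}
\end{corol}

Under the hypotheses of \cite{BDDT} one has $w_\sharp=0$, and $\pm U_\delta$ is their ansatz. Their main theorem therefore follows from Corollary \ref{cor}(ii) and Theorem \ref{thm:sol}(iv), and its rate cannot be improved.

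\begin{remark}
Without evenness we do not claim that the solitons can be chosen continuously in $\delta$. We also do not decide which alternative of Theorem \ref{thm:sol}(v) holds for a given potential.
\end{remark}

We treat \eqref{eq:ham} as a periodic Hamiltonian system in the plane. A Birkhoff normal form and a contraction give the solutions that decay on a half--line. Parity is replaced by Poincar\'e's observation that area preservation forces stable and unstable curves to meet. The classification comes from invariant curves on both sides of the homoclinic loops of \eqref{NLD}. Combining averaging with invariant curves near a separatrix is a known idea \cite{Ne}, and normal forms were applied to moving gap solitons in \cite{PS08}. The main difficulty here is uniformity: the loops collapse as $a/b\to0$, and the origin ceases to be hyperbolic at $b=0$.

\subsection{Organization of the paper}
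\begin{enumerate}
\item Section \ref{sec:floquet} derives \eqref{eq:ham}, and Section \ref{sec:NLD} proves Theorem \ref{thm:NLD};
\item Section \ref{sec:half} contains the normal form and the analysis on half--lines;
\item Section \ref{sec:KAM} constructs the invariant curves;
\item Sections \ref{sec:proofs} and \ref{sec:cor} prove Theorems \ref{thm:class}, \ref{thm:sol} and Corollary \ref{cor}.
\end{enumerate}

\section{Periodic Schr\"odinger operators near a Dirac point}\label{sec:floquet}

Put $q:=\mu-\mu_*-Q$. Let $y=(y_1,y_2)$ be the row of solutions of $(\HH+Q-\mu)f=0$ with the same Cauchy data as $\varphi$ at $0$. Let $Y$ be the matrix with rows $y,y'$, and $Y_0$ the one with rows $\varphi,\varphi'$. Variation of constants gives $Y=Y_0B$, with
\[
B'=c_\sharp^{-1}q\,J\varphi^T\varphi\,B,\qquad B(0)=\mathrm{Id}.
\]
Hence $Y(x+1)=\varsigma Y(x)B(1)$, where $B(1)\in SL_2(\R)$ is close to the identity and analytic in $q\in L^\infty$. Write $B(1)=e^{JS}$ with $S$ small and symmetric. Then
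\begin{equation}\label{eq:S}
c_\sharp S=(\mu-\mu_*)\mathrm{Id}-(\langle Q\varphi_i,\varphi_j\rangle)+O(\|q\|_\infty^2),\qquad c_\sharp\partial_\mu S=\mathrm{Id}+O(\|q\|_\infty).
\end{equation}
Let $-a\le b$ be the eigenvalues of $S$. By the min--max principle, both increase in $\mu$ with slopes $c_\sharp^{-1}(1+O(\rho))$, so each vanishes once near $\mu_*$. The periodic or antiperiodic eigenvalues are the zeros of $\det S=-ab$. Thus $b$ vanishes at $\mu^-$ and $a$ at $\mu^+$, which proves \eqref{eq:ab}. Note that $0\le a+b\le C\rho$.

Choose $\mathsf R\in SO(2)$ with $\mathsf R^TS\mathsf R=\operatorname{diag}(-a,b)$, and set
\[
P(x):=Y(x)e^{-xJS}\mathsf R,\qquad A:=J\operatorname{diag}(-a,b).
\]
Then $P(x+1)=\varsigma P(x)$, $\det P=c_\sharp$, and the first row satisfies
\begin{equation}\label{eq:phi}
\|\phi-\varphi\mathsf R\|_{C^1(\R)}\le C\|q\|_\infty .
\end{equation}
For real $u$, equation \eqref{NLS} becomes
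\[
z'=Az+P^{-1}(0,-u^3)^T=Az+c_\sharp^{-1}(\phi\cdot z)^3J\phi^T,
\]
which is \eqref{eq:ham}. The Hamiltonian $H$ is $1$--periodic and $C^1$ in $x$.

\begin{remark}\label{rem:even}
If $V$ and $Q$ are even, we may take $\varphi_1$ even and $\varphi_2$ odd. Then $y(-x)=y(x)\sigma_3$, whence $\sigma_3JS\sigma_3=-JS$. So $S$ is diagonal, we may take $\mathsf R\in\{\mathrm{Id},J\}$, and $\phi(-x)=\pm\phi(x)\sigma_3$. In particular $H(-x,\sigma_3z)=H(x,z)$.
\end{remark}

\begin{remark}\label{rem:zero}
Every real solution $f$ of $\HH f=\mu_*f$ has a zero. Otherwise, for an independent solution $\tilde f$, the quotient $\tilde f/f$ would be both periodic and strictly monotone.
\end{remark}

\section{Proof of Theorem \ref{thm:NLD}}\label{sec:NLD}

Write $z=\sqrt{2I}\,(\cos\theta,-\sin\theta)$. Hamilton's equations become $\theta'=\partial_IE$, $I'=-\partial_\theta E$, and
\[
E=-Im(\theta)+I^2g(\theta),\qquad m:=a\cos^2\theta-b\sin^2\theta,\qquad g:=\frac1{c_\sharp}\int_0^1(\phi_1\cos\theta-\phi_2\sin\theta)^4dx .
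\]
By \eqref{eq:phi}, $g\simeq1$ and the derivatives of $g$ are bounded. We also have
\begin{equation}\label{eq:m}
m'(\theta)=-(a+b)\sin2\theta,\qquad m'(\theta)^2=4(a-m)(b+m).
\end{equation}
The function $m$ is positive exactly for $|\theta|<\theta_0$ modulo $\pi$, where $\theta_0:=\arcsin(a/\omega)$.

A nonzero solution that vanishes at infinity has $E=0$. Hence $I=m/g$ and $\theta'=m(\theta)$, that is, $(\tan\theta)'=a-b\tan^2\theta$. Up to a sign and a translation,
\[
\theta=\Theta(x):=\arctan\big(a\kappa^{-1}\tanh\kappa x\big).
\]
Since $\ee=|\ee|(\cos\Theta,-\sin\Theta)$, we find $m(\Theta)=a/|\ee|^2=M$ and $I=M/g(\Theta)$. This gives \eqref{eq:Z} and $|Z|^2\simeq M$. \qed

\medskip
We record some consequences. The function $M$ is even and decreasing on $[0,\infty)$. We have $\Theta'=M\le a\le\omega$ and $M'=m'(\Theta)M$, and \eqref{eq:m} gives $|m'(\Theta)|\le2\omega$. Therefore
\begin{equation}\label{eq:M}
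ae^{-2\omega|s|}\le M(s)\le\frac a{1+\omega^2s^2},\qquad \int_\R M\simeq\frac a\omega\le1,\qquad |Z'|\le C\omega|Z|.
\end{equation}
The duplication formula for $\sinh$ and $\kappa\le\omega$ give
\begin{equation}\label{eq:double}
M(2s)\ge M(s)^2/(4a).
\end{equation}
Finally, set $\gamma:=a+b$ and $L:=|m'(\Theta)|+M$. Then $|L'|\le3\gamma L$. Since $|m'(\Theta)|M^3=|M'|M^2$,
\begin{equation}\label{eq:L}
\int_t^\infty LM^3\le CM(t)^3\qquad(t\ge0).
\end{equation}

\section{Normal form and solutions on half--lines}\label{sec:half}

Let $N\ge10$ be an integer. It will be fixed in Section \ref{sec:KAM} in terms of $V$ and $\mu_*$. Until then, $\rho$ and the constants may depend on $N$.

\subsection{The normal form}

\begin{lemma}\label{lem:NF}
There are symplectic maps $z=\mathcal T(x,\zeta)=\zeta+O(|\zeta|^3)$, $1$--periodic in $x$ and odd in $\zeta$, that transform $H$ into
\[
\widehat H=K(\zeta)+R(x,\zeta),\qquad K=E+O(|\zeta|^6),\qquad R=O(|\zeta|^{2N}).
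\]
Here $K$ is an even polynomial of degree less than $2N$. The functions $\mathcal T$, $R$, $\partial_xR$ are continuous, and are analytic in $\zeta$ and uniformly bounded on a fixed complex neighbourhood of $0$. They depend continuously on $a$, $b$ and $\phi\in C^1$. In the setting of Remark \ref{rem:even}, $\mathcal T(-x,\sigma_3\zeta)=\sigma_3\mathcal T(x,\zeta)$.
\end{lemma}

\begin{proof}
We remove the $x$--dependence in the degrees $4,6,\dots,2N-2$ successively. Let $H_j(x,\zeta)$ be the homogeneous term of the degree under consideration, and $\bar H_j$ its mean in $x$. We solve
\[
\partial_x\chi+A\zeta\cdot\nabla\chi=H_j-\bar H_j
\]
among homogeneous polynomials of that degree whose coefficients are periodic with mean zero. On this space $\partial_x$ has a bounded inverse, while $A\zeta\cdot\nabla$ has norm $O(\rho)$. So there is a unique solution, and it is bounded in $C^2$ with respect to $x$.

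Let $\mathcal T^\tau$ be the flow of $J\nabla\chi(x,\cdot)$ with $x$ frozen. The substitution $\mathcal T^1$ changes the Hamiltonian into
\[
H\circ\mathcal T^1-\int_0^1\partial_x\chi\circ\mathcal T^\tau\,d\tau .
\]
The terms of lower degree are unchanged, and $H_j$ becomes $\bar H_j$. The first step produces $\bar G$. In the even case, uniqueness gives $\chi(-x,\sigma_3\zeta)=-\chi(x,\zeta)$ at each step, which yields the last claim.
\end{proof}

From now on $(\theta,I)$ are the polar coordinates of $\zeta$, and $E$, $K$ are evaluated at $\zeta$. We have $\widehat H=E+I^3r(x,\theta,I)$, where $r$ and $\partial_xr$ have bounded derivatives of every order in $(\theta,I)$. Along solutions,
\begin{gather}
\theta'=-m+2Ig+\partial_I(I^3r),\qquad I'=I\,(m'(\theta)+O(I)),\label{eq:polar}\\
E'=E_\theta\,\partial_I(I^3r)-E_I\,I^3r_\theta,\qquad |K'|\le CI^N.\label{eq:Ep}
\end{gather}

In the rest of this section and in the next one, $a>0$ and $b\ge0$. In the sector $|\theta|<\theta_0$ we use the coordinates
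\[
s:=\Theta^{-1}(\theta),\qquad v:=Ig/m,\qquad\text{so that}\quad\zeta=\sqrt v\,Z(s),\qquad E=M(s)^2v(v-1)/g .
\]
When $|v-1|\le\frac14$, equations \eqref{eq:polar} and \eqref{eq:Ep} give
\begin{equation}\label{eq:sv}
s'=2v-1+O(M(s)),\qquad |E'|\le CL(s)M(s)^3 .
\end{equation}
We shall also use the following consequence of \eqref{eq:M}:
\begin{equation}\label{eq:comp}
v=1+O(a)\quad\text{and}\quad s=t+O(a/\omega)\qquad\Longrightarrow\qquad|\zeta-Z(t)|\le Ca|Z(t)|.
\end{equation}

\begin{lemma}\label{lem:local}
Suppose that $0<I\le Ca$ and $|E|\le CI^3$ at some point of a solution. Then, after replacing $\zeta$ with $-\zeta$ if necessary, at that point $|\theta|<\theta_0$, $v=1+O(M(s))$ and $s'=1+O(M(s))$. If also $I\le a^3$, then $\theta I'<0$.
\end{lemma}

\begin{proof}
We have $m=Ig-E/I=Ig\,(1+O(I))$, and the first claims follow from \eqref{eq:sv}. If $I\le a^3$, then \eqref{eq:m} gives $|m'|\ge\sqrt{2am}\gg I$. By \eqref{eq:polar}, $I'$ has the sign of $m'(\theta)$.
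\end{proof}

\subsection{Solutions that decay at one end}

Call a solution \emph{outgoing} on a right half--line if it satisfies $0\le\theta<\theta_0$ and $|v-1|\le\frac14$ there. By \eqref{eq:sv}, an outgoing solution has $s'\ge\frac13$, so that $s\to\infty$ and $E\to0$. Integrating $E'$ from infinity and using \eqref{eq:L}, we obtain
\begin{equation}\label{eq:apriori}
|E|\le CM(s)^3,\qquad\text{and hence}\qquad|v-1|+|s'-1|\le CM(s).
\end{equation}

\begin{proposition}\label{prop:half}
For each $\xi\in\R$ there is exactly one outgoing solution $\zeta^+_\xi$ on $[\xi,\infty)$ with $\theta(\xi)=0$. It satisfies
\begin{equation}\label{eq:halfest}
|\zeta_\xi^+(x)-Z(x-\xi)|\le Ca|Z(x-\xi)|\qquad(x\geq\xi).
\end{equation}
Its coordinates $(\theta,I)$ at $x=\xi+t$ are $1$--periodic and Lipschitz in $\xi$, uniformly in $t\ge0$.
\end{proposition}

\begin{proof}
For $|v-1|\le\frac14$ we have $2v-1=(1+4gE/M^2)^{1/2}$. So we may use $(s,E)$ as coordinates, and write the system as
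\[
s'=1+f_1(x,s,E),\qquad E'=f_2(x,s,E).
\]
By \eqref{eq:sv}, $|f_1|\le C(M+|E|M^{-2})$ and $|f_2|\le CLM^3$. Now let $|E|\le C\Lambda M^3$, where $\Lambda$ is a constant to be chosen. Then $\partial_EI=O(M^{-1})$ and $\partial_sI=O(\gamma M)$. Also $\partial_s\theta=M\le\gamma$ and $|m'|+|m''|\le3\gamma$. Differentiating \eqref{eq:polar} and \eqref{eq:Ep}, we get, with constants depending on $\Lambda$,
\begin{equation}\label{eq:der}
\begin{aligned}
|\partial_Ef_1|&\le CM^{-2},&\quad|\partial_sf_1|&\le C\gamma M,&\quad|\partial_xf_1|&\le CM,\\
|\partial_Ef_2|&\le CLM,&|\partial_sf_2|&\le C\gamma LM^3,&|\partial_xf_2|&\le CLM^3.
\end{aligned}
\end{equation}

Put $x=\xi+t$ and $s=t+\lambda(t)$. Let $\mathcal B$ be the set of continuous pairs $(\lambda,E)$ on $[0,\infty)$ with
\[
\|E\|_*:=\sup_t|E(t)|/M(t)^3\le\Lambda,\qquad\|\lambda\|_\infty\le\Lambda'a/\omega .
\]
On $\mathcal B$ consider the map $(\lambda,E)\mapsto(\tilde\lambda,\tilde E)$ given by
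\[
\tilde\lambda(t):=\int_0^tf_1(\xi+t',t'+\lambda,E)\,dt',\qquad \tilde E(t):=-\int_t^\infty f_2(\xi+t',t'+\lambda,E)\,dt'.
\]
If $\rho$ is small in terms of $\Lambda'$, the values of $M$ and $L$ at $t+\lambda$ and at $t$ agree within a factor $2$. By \eqref{eq:M} and \eqref{eq:L},
\[
\|\tilde E\|_*\le C,\qquad \|\tilde\lambda\|_\infty\le C(1+\Lambda)a/\omega,
\]
with $C$ independent of $\Lambda$ and $\Lambda'$. We choose $\Lambda$ and then $\Lambda'$ so large that $\mathcal B$ is mapped into itself. By \eqref{eq:apriori} we may also assume that $\mathcal B$ contains every outgoing solution with $\theta(\xi)=0$.

For differences of two elements of $\mathcal B$, \eqref{eq:der} gives
\[
\|\Delta\tilde\lambda\|_\infty\le C\|\Delta E\|_*+C\gamma\|\Delta\lambda\|_\infty,\qquad\|\Delta\tilde E\|_*\le C\gamma\big(\|\Delta E\|_*+\|\Delta\lambda\|_\infty\big).
\]
The map therefore has Lipschitz constant $O(\gamma^{1/2})$ in the norm $\|\lambda\|_\infty+\gamma^{-1/2}\|E\|_*$, and it has a unique fixed point. The fixed point has $v=1+O(a)$ and $s'>0$, so it is outgoing, and \eqref{eq:comp} gives \eqref{eq:halfest}. The map is periodic in $\xi$, and it is Lipschitz in $\xi$ by the last column of \eqref{eq:der}. Hence so is the fixed point.
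\end{proof}

\begin{lemma}\label{lem:last}
If a nonzero solution satisfies $I\le a^3$ on $[x_1,\infty)$, then it equals $\pm\zeta_\xi^+$ on $[\xi,\infty)$ for some $\xi<x_1$.
\end{lemma}

\begin{proof}
By Euler's identity for $\bar G$ and Young's inequality,
\[
(\zeta_1\zeta_2)'=a\zeta_1^2+b\zeta_2^2+4\bar G-2\zeta_1\partial_1\bar G+O(|\zeta|^6)\ge4\bar G-Ca^{-1}|\zeta|^6\ge cI^2 .
\]
Hence $\int_{x_1}^\infty I^2\le C$. Since $I'$ is bounded, $I\to0$. Put $I_*(x):=\max_{[x,\infty)}I$. By \eqref{eq:Ep}, $|K(x)|\le CI_*(x)^3$.

At any point where $I=I_*$ we thus have $|E|\le CI^3$, and Lemma \ref{lem:local} gives $I'\ne0$. If $I(x)<I_*(x)$ for some $x$, the maximum on $[x,\infty)$ is attained at an interior point, where $I=I_*$ and $I'=0$. This is impossible. So $I=I_*$ and $I'<0$ everywhere, and by Lemma \ref{lem:local} one of $\pm\zeta$ is outgoing on $[x_1,\infty)$.

Now continue the solution backwards. As long as it is outgoing, \eqref{eq:apriori} keeps $|v-1|\le Ca<\frac18$ and $s'\ge\frac13$. It therefore reaches $s=0$ at a finite point $\xi$, and Proposition \ref{prop:half} applies.
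\end{proof}

The reflection $(x,\theta)\mapsto(-x,-\theta)$ preserves the form of $\widehat H$. So Proposition \ref{prop:half} and Lemma \ref{lem:last} have mirror images, which define solutions $\zeta^-_\xi$ on $(-\infty,\xi]$. Let $I^\pm(\xi)$ be the value of $I$ for $\zeta_\xi^\pm$ at $x=\xi$.

\begin{proposition}\label{prop:area}
The continuous $1$--periodic function $I^+-I^-$ either vanishes identically or takes both signs. In particular it has at least two zeros in $[0,1)$.
\end{proposition}

\begin{proof}
Regard $\theta$, $I$, $\widehat H$ along $\zeta^\pm_\xi$ as functions of $(t,\xi)$, with $x=\xi+t$. Wherever $I^\pm$ is differentiable, and so for a.e.\ $\xi$, they are differentiable in $\xi$, and Hamilton's equations give
\[
\partial_t\big(I\,\partial_\xi\theta-\widehat H\big)=\partial_\xi\big(I\widehat H_I-\widehat H\big).
\]
The function in the last bracket is Lipschitz and periodic in $\xi$. Hence $\int_0^1(I\partial_\xi\theta-\widehat H)\,d\xi$ does not depend on $t$; this is the Poincar\'e--Cartan invariant. It tends to $0$ as $t\to\pm\infty$, because $\partial_\xi\theta$ is bounded and $I\to0$. At $t=0$ we have $\theta\equiv0$. Therefore
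\[
\int_0^1\widehat H(\xi,0,I^+(\xi))\,d\xi=0=\int_0^1\widehat H(\xi,0,I^-(\xi))\,d\xi .
\]
The claim follows, since $\widehat H_I(\xi,0,I)=a(2v-1)+O(a^2)>0$ for $|v-1|\le\frac14$.
\end{proof}

\section{Confinement by invariant curves}\label{sec:KAM}

We use Moser's small twist theorem \cite{Mo} (see also \cite{Or}) in the following form. \emph{There are $k\in\mathbb N$ and $\eta>0$ with this property. Let $\alpha\in\R$ and $0<\beta\le1$, and let
\begin{equation}\label{eq:twist}
(\psi,y)\mapsto\big(\psi+\alpha+\beta y+\beta F_1(\psi,y),\ y+\beta F_2(\psi,y)\big)
\end{equation}
be an embedding of $\R/\Z\times[-1,1]$ into the cylinder under which every non--contractible Jordan curve meets its image. If $\|F_1\|_{C^k}+\|F_2\|_{C^k}\le\eta$, then the map has an invariant non--contractible Jordan curve.}

\begin{proposition}\label{prop:KAM}
There is $N$, depending only on $V$ and $\mu_*$, such that the following holds for small $\rho$. Every solution of \eqref{eq:ham} that tends to $0$ as $x\to-\infty$ satisfies $I\le Ca$ and $|K|\le a^9$ on $\R$.
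\end{proposition}

\begin{proof}
We work in the disc $\mathbb D:=\{I\le C_0a\}$. Here
\[
K=-Im+I^2g+O(I^3),\qquad K_{II}\ge g,
\]
and $C_0$ is chosen so that $K\ge a^2$ on $\partial\mathbb D$. In Steps (i) and (ii) the terms $O(I^3)$ are absorbed by taking $\rho$ small, so the constants there do not depend on $N$.

\smallskip
\emph{Step (i): the level sets $\{K=h\}$ for $0<|h|\le a^{10}$.} We claim that $|\nabla K|\ge c|h|$ on these sets. We have
\[
IK_I=h+I^2g\,(1+O(I)),
\]
so the claim is clear unless $h<0$ and $|IK_I|\le|h|/2$. In that case $I\simeq|h|^{1/2}$ and $m\simeq I$. By \eqref{eq:m}, $|m'|\ge\sqrt{2am}\gg I$. Thus $|K_\theta|=|-Im'+O(I^2)|\ge I^2\ge c|h|$, and the claim follows.

If $h>0$, convexity in $I$ shows that the level set is a single closed curve $I=I(\theta,h)$. For $h<0$, put $\nu(\theta):=-\min_IK(\theta,I)$. It vanishes where $m\le0$. On $(-\theta_0,\theta_0)$ it is smooth and $\nu\simeq m^2$, and by the claim it has no critical value in $(0,a^{10}]$. So $\{\nu\ge|h|\}\cap(-\theta_0,\theta_0)$ is an interval. By convexity, $\{K\le h\}$ consists of two opposite closed discs, each bounded by a smooth curve. In both cases, let $T(h)$ be the period of the flow of $K$ on a level curve.

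\smallskip
\emph{Step (ii): twist.} We show that there is $p$, independent of $N$, such that
\begin{equation}\label{eq:h0}
a^p\le|h_0|\le a^{11},\qquad|T'(h_0)|\ge1
\end{equation}
holds for some positive $h_0$ and for some negative $h_0$.

For $h>0$ we have $0<K_I\le C\gamma$ and $T(h)=\int_0^{2\pi}K_I^{-1}d\theta$. Hence $T'(h)=-\int_0^{2\pi}K_{II}K_I^{-3}d\theta\le-1$, and we may take $h_0=a^{11}$.

For $h<0$, put
\[
\ell(t):=\int_{\{|\theta|<\theta_0,\ m\ge t\}}\frac{d\theta}{m}=|\{s:M(s)\ge t\}| .
\]
By \eqref{eq:double} and \eqref{eq:M}, $\ell(t^2)\ge2\ell(t)$ and $\ell(a^6)\ge1$. The level curve in the sector $|\theta|<\theta_0$ meets every ray of the sector with $m\ge C|h|^{1/2}$. On this curve $I\le Cm$, and so $|K_I|\le Cm$. Therefore
\begin{equation}\label{eq:Tlow}
T(h)\ge c\,\ell(C|h|^{1/2}).
\end{equation}
For an upper bound, note that $\int_{h}^{h/2}T$ is the area of $\{h\le K\le h/2\}$ in the sector. This set meets only rays with $m\ge c|h|^{1/2}$. On such a ray $K$ has a zero $I_1\simeq m$, and $K\le-cI(I_1-I)$ on $[0,I_1]$. So the set occupies an $I$--measure at most $C|h|/m$ on the ray, and its area is at most $C|h|\,\ell(c|h|^{1/2})$.

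Taking $h=-a^{11}$, we find $h_1\in[-a^{11},-a^{11}/2]$ with $T(h_1)\le C\ell(a^6)$. For $p=12\cdot2^j+1$, \eqref{eq:Tlow} gives $T(-a^p)\ge c\,2^j\ell(a^6)$. This exceeds $T(h_1)+1$ for a fixed large $j$. The mean value theorem now gives \eqref{eq:h0}.

\smallskip
\emph{Step (iii): invariant curves.} Fix one of the two levels $h_0$, and one curve of that level. Call a quantity \emph{tame} if it is bounded by $C_Na^{-p'}$ with $p'$ independent of $N$. Derivatives are taken up to order $k+3$.

By Step (i), the vector fields $J\nabla K/|\nabla K|$ and $\nabla K/|\nabla K|^2$ have tame derivatives where $|K-h_0|\le|h_0|/2$. The curve has length at most $C_N$, by Crofton's formula, since $K$ is a polynomial. The inverse of its length is tame, since its curvature is tame. Parametrize it with constant speed by $\tau\in\R/\Z$, following the flow of $K$. Transport it along $\nabla K/|\nabla K|^2$ for $|h-h_0|\le a^{p_1}$. If $p_1$ is large, independently of $N$, Gronwall's inequality shows that this gives a chart $(\tau,h)$, with $h=K$, which has tame derivatives together with its inverse.

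Let $\mathcal J(\tau,h)\,d\tau\,dh$ be the area element. Both $\mathcal J$ and $1/\mathcal J$ are tame, and the flow of $K$ is $\tau'=1/\mathcal J$, $h'=0$. Thus $T=\int_0^1\mathcal J\,d\tau$, and the angle $\psi:=T^{-1}\int_0^\tau\mathcal J$ satisfies $\psi'=1/T(h)$. Since $|T'(h_0)|\ge1$ and $T$, $1/T$, $T''$ are tame, we can define $y$ by
\[
1/T(h)=\alpha+\beta y,\qquad\alpha:=1/T(h_0),\qquad\beta:=a^{p_2},
\]
with $p_2$ large and independent of $N$. Then $(\psi,y)\in\R/\Z\times[-2,2]$ is a chart on a thinner annulus, again tame together with its inverse. In this chart the time--one map of $K$ is $(\psi+\alpha+\beta y,y)$.

Let $\mathcal F$ be the map $\zeta(0)\mapsto\zeta(1)$ of $\widehat H$. As $R=O(|\zeta|^{2N})$, it differs from the time--one map of $K$ by at most $C_Na^{N-k}$ in $C^k(\mathbb D)$. So $\mathcal F$ has the form \eqref{eq:twist}, with
\[
\|F_1\|_{C^k}+\|F_2\|_{C^k}\le C_Na^{N-p_3}
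\]
and $p_3$ independent of $N$. We fix $N>\max\{p_3,10\}$ and then take $\rho$ small. If a non--contractible curve were disjoint from its image, the two would bound strictly nested discs in the plane. This is impossible, because $\mathcal F$ preserves area. Moser's theorem therefore applies.

\smallskip
\emph{Step (iv): conclusion.} We have obtained invariant curves $\Gamma_0\subset\{0<K<a^{10}\}$ and $\Gamma_1\subset\{-a^{10}<K<0\}$. The curve $-\Gamma_1$ is invariant too, because $\mathcal F$ is odd. The discs bounded by the three curves are invariant. The region inside $\Gamma_0$ and outside $\pm\Gamma_1$ is then invariant. It is a neighbourhood of the origin, contained in $\mathbb D\cap\{|K|<a^{10}\}$. Our solution lies in this region at all very negative integers, and hence at all integers. Between integers we use $|I'|\le CI$ and $|K'|\le CI^N$.
\end{proof}

\section{Proofs of Theorems \ref{thm:class} and \ref{thm:sol}}\label{sec:proofs}

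\begin{proof}[Proof of Theorem \ref{thm:class}]
A localized solution belongs to $H^2(\R)$, so $u,u'\to0$ at infinity. The constant $\operatorname{Im}(\bar uu')$ is then zero. After multiplication by a phase the Cauchy data at one point are real, and so is $u$. Note that $z\in L^2\cap L^\infty$.

\smallskip
\emph{Step (i): non--existence.} If $\mu\notin[\mu^-,\mu^+]$, or $\mu=\mu^-=\mu^+$, then $ab<0$ or $A=0$. In both cases $e^{xA}$ is bounded on $\R$. So $\tilde z:=e^{-xA}z$ satisfies $|\tilde z'|\le C_A|z|^2|\tilde z|$, with $|z|^2$ integrable. It cannot tend to $0$ unless it vanishes identically.

If $\mu=\mu^+>\mu^-$, then $a=0<b$. For small $\zeta$ we have $|\zeta|^2+|\nabla E|\le CE^{1/2}$. Hence, for large $x$,
\[
|E'|\le C|\nabla E|\,|\zeta|^5\le C|\zeta|^3E .
\]
Since $|\zeta|^3$ is integrable, $E\to0$ again forces $\zeta\equiv0$.

\smallskip
\emph{Step (ii): bumps.} Let $a>0$ and $b\ge0$, and consider any nonzero real solution that tends to $0$ at $-\infty$. By Proposition \ref{prop:KAM}, $I\le Ca$ everywhere, and $|E|\le CI^3$ wherever $I\ge a^3$. Call a component of $\{x:I>a^3\}$ a \emph{bump}.

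Lemma \ref{lem:local} applies on the closure of each bump. There, for one of $\pm\zeta$, we have $v=1+O(M)$, $s'=1+O(M)$ and $M(s)\ge ca^3$. So bumps have bounded length for fixed $a,b$. At the endpoints $I'\ne0$, with $\theta<0$ at the left one and $\theta>0$ at the right one. Thus each bump contains exactly one point $\xi_j$ with $s=0$, its \emph{centre}. On the bump,
\[
|s-(x-\xi_j)|\le C\int_\R M\le Ca/\omega ,
\]
and \eqref{eq:comp} yields
\begin{equation}\label{eq:bump}
|\zeta(x)-\varepsilon_jZ(x-\xi_j)|\le Ca|Z(x-\xi_j)| .
\end{equation}
In particular, each bump has length at least $1$. Outside the $j$--th bump, $|Z(x-\xi_j)|\le Ca^{3/2}$, by the monotonicity of $M$.

A localized solution has finitely many bumps, and at least one by Lemma \ref{lem:last}. Choose $x_j$ between the $j$--th bump and the next. Outside the bumps $|\zeta|\le Ca^{3/2}$, and everywhere $z=\zeta+O(|\zeta|^3)$. So \eqref{eq:train} and \eqref{eq:sep} follow from \eqref{eq:bump}.

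\smallskip
\emph{Step (iii): existence.} At a zero $\xi$ of $I^+-I^-$, the solutions $\zeta_\xi^-$ and $\zeta_\xi^+$ join to a solution $\zeta_\xi$ on $\R$. It is localized, by \eqref{eq:halfest} and \eqref{eq:M}. Such zeros exist by Proposition \ref{prop:area}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sol}]
(i) The solution $\zeta_\xi$ has $\theta\in\pi\Z$ only at $x=\xi$, so it has one bump. Conversely, by Lemma \ref{lem:last} and its mirror image, a localized solution with one bump, centred at $\xi$, is $\pm\zeta_\xi$. Now \eqref{eq:halfest} and $z=\zeta+O(|\zeta|^3)$ give \eqref{eq:rel}. Integer translations and sign changes preserve the centre modulo $1$. So the two zeros in Proposition \ref{prop:area} give geometrically distinct solutions.

\smallskip
(ii) By oddness it suffices to treat $d:=z-Z(\cdot-\xi)$. We may assume that $D:=\max_{[\xi,\xi+1]}|d|\le a^{3/2}$. On this interval, \eqref{eq:ham}, \eqref{NLD} and \eqref{eq:M} give
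\[
d'=J\nabla(G-\bar G)(x,Z(0))+O(\rho a^{3/2}).
\]
Take the scalar product with $JZ(0)$, use Euler's identity and integrate. For all $x',x''\in[\xi,\xi+1]$ we get
\[
2D|Z(0)|\ge4\Big|\int_{x'}^{x''}(G-\bar G)(x,Z(0))\,dx\Big|-C\rho a^2 .
\]
For each unit vector $\mathbf n$, the periodic function $(\varphi\cdot\mathbf n)^4$ is not constant, by Remark \ref{rem:zero}. By compactness of the circle and \eqref{eq:phi}, the modulus of the integral is at least $c|Z(0)|^4$ for suitable $x',x''$. Since $|Z(0)|^2\simeq a$, we obtain $D\ge ca^{3/2}$.

\smallskip
(iii) For $r\in\{2,4\}$ put
\[
\mathcal S_r:=\int_\R\int_0^1|\phi(x')\cdot Z(x)|^r\,dx'\,dx\simeq a^{r/2}/\omega .
\]
On a unit interval $Z$ changes by a relative amount $O(\omega)$. So \eqref{eq:rel} gives $\|u\|_{L^r}^r=(1+O(\omega))\mathcal S_r$ for every Dirac soliton. Fix a large $\Lambda$. By \eqref{eq:M} and \eqref{eq:bump}, for small $\rho$ each bump of any solution contains the interval $|x-\xi_j|\le\Lambda/\omega$, which contributes at least
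\[
(1-C/\Lambda-C\omega)\,\mathcal S_r\ge\tfrac34\mathcal S_r
\]
to $\|u\|_{L^r}^r$. Hence solutions with $n\ge2$ are not minimizers. The minimum over Dirac solitons is attained, because the zeros of $I^+-I^-$ in $[0,1]$ form a compact set on which $\|u\|_{L^r}$ is continuous.

\smallskip
(iv) By Remark \ref{rem:even}, Lemma \ref{lem:NF} and uniqueness, $\zeta^-_{-\xi}(x)=\sigma_3\zeta^+_\xi(-x)$. So $I^-(-\xi)=I^+(\xi)$, and by periodicity $0$ and $\frac12$ are zeros of $I^+-I^-$. The corresponding solutions satisfy $u(\xi-x)=\pm u(\xi+x)$. Conversely, if $|u|$ is symmetric about $\xi$, then $u$ is even or odd about $\xi$, since its zeros are simple. The reflection then fixes the centre of $u$, which must be $\xi$.

For continuity, note that $S$ is diagonal with distinct entries. So $\mathsf R$ is locally constant, and $P$, $\mathcal T$, $\widehat H$ are continuous in $(Q,\mu)$. Along a convergent sequence of admissible parameters, with admissible limit, every locally uniform limit of the solutions $\zeta_\xi$ is outgoing on $[\xi,\infty)$, by \eqref{eq:halfest}. By uniqueness it is the solution $\zeta_\xi$ of the limit problem. The bound $|z|^2\le Ca/(1+\omega^2(x-\xi)^2)$ gives convergence in $H^1$, and \eqref{NLS} gives convergence in $H^2$.

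\smallskip
(v) If $I^+\equiv I^-$, the first alternative holds, by the mirror image of Lemma \ref{lem:last}. Otherwise $I^--I^+$ takes both signs.

Continue $\zeta^-_\xi$ to $\R$, and let $\tau_1(\xi)=\xi<\tau_2(\xi)<\dots$ be the centres of its bumps. The crossings of $I=a^3$ and the crossings at the centres are transversal. So each $\tau_n$ is defined on an open set and is continuous. On that set put
\[
D_n(\xi):=I(\tau_n(\xi))-I^+(\tau_n(\xi)).
\]
If $D_n(\xi)=0$, the solution is localized and has exactly $n$ bumps. If $D_n(\xi)\ne0$, then $\tau_{n+1}(\xi)$ is defined, by Lemma \ref{lem:last}.

Suppose that $D_n$ is defined on an interval and takes both signs there; this is true for $n=1$. Then some zero $\xi_0$ of $D_n$ is an endpoint of an open interval on which $D_n\ne0$. Let $\xi\to\xi_0$ within that interval. By continuous dependence, $\tau_n(\xi)$ stays bounded and $\tau_{n+1}(\xi)\to\infty$. Translate the solutions by the integer part of $\tau_{n+1}(\xi)$. Any limit of the translates has $I\le a^3$ to the left of a bump whose centre $\tau$ is the limit of $\tau_{n+1}(\xi)$ modulo $1$. By the mirror image of Lemma \ref{lem:last}, this limit is $\pm\zeta_\tau^-$. Therefore
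\[
D_{n+1}(\xi)=(I^--I^+)(\tau_{n+1}(\xi))+o(1),
\]
and $D_{n+1}$ changes sign infinitely often. Its zeros give solutions with $n+1$ bumps and with $\tau_{n+1}-\tau_1$ arbitrarily large. The claim follows by induction.
\end{proof}

\section{Proof of Corollary \ref{cor}}\label{sec:cor}

\emph{Upper bounds.} By \eqref{eq:S}, $\mu^\pm=\mu_*+\delta(w_\sharp\pm\vartheta_\sharp)+O(\delta^2)$, and we may take $\mathsf R=\mathrm{Id}+O(\delta)$. Formula \eqref{eq:ab} holds with $O(\delta)$ in place of $O(\rho)$. So in both cases
\[
a=\delta a_\sharp(1+O(\delta)),\qquad b=\delta b_\sharp(1+O(\delta)),\qquad\phi=\varphi+O(\delta),
\]
uniformly in $\mu_\sharp$ in case (i). The function $\sqrt\delta Z_\sharp(\delta\,\cdot)$ is \eqref{eq:Z} with parameters $(\delta a_\sharp,\delta b_\sharp,\varphi)$.

In \eqref{eq:Z}, changing $\phi$ by $O(\delta)$ changes $Z$ by $O(\delta|Z|)$. Moreover,
\[
|a\partial_aZ|+|b\partial_bZ|\le C(1+\kappa|x|)|Z|,
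\]
because the same bound holds for $\ee$ and $Z$ is homogeneous in $\ee$. We also have
\[
\int_\R\kappa^2x^2M\,dx\le\frac{a\kappa}{\omega^2}\int_\R\frac{t^2\,dt}{\sinh^2t}\le C\,\frac a\omega,\qquad\frac a\omega\simeq\|Z\|_{L^2}^2\simeq\|U_\delta\|_{L^2}^2 .
\]
After an integer translation, the point $\xi$ in \eqref{eq:rel} lies in $[0,1)$, and $|Z(\cdot-\xi)-Z|\le C\delta|Z|$. Together, these estimates give $\|u-U_\delta\|_{L^2}\le C\delta\|U_\delta\|_{L^2}$.

The functions $u''-(V-\mu_*)u$ and $U_\delta''-(V-\mu_*)U_\delta$ both have $L^2$--norm at most $C\delta\|U_\delta\|_{L^2}$. This gives the same estimate in $H^2$. In case (ii), $\|U_\delta\|_{L^2}\simeq1$.

\smallskip
\emph{Lower bound in (ii).} A direct computation gives
\begin{gather*}
(\HH+\delta W-\mu)U_\delta-U_\delta^3=-\delta^{3/2}F(x,\delta x)-\delta^{5/2}\varphi(x)\cdot Z_\sharp''(\delta x),\\
F(x,y):=2\varphi'(x)\cdot Z_\sharp'(y)+(\mu_\sharp-W(x))\,\varphi(x)\cdot Z_\sharp(y)+(\varphi(x)\cdot Z_\sharp(y))^3 .
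\end{gather*}
Since $F^2$ is periodic in $x$, this residual has $L^2$--norm $\delta\,(\|F\|_{L^2((0,1)\times\R)}+o(1))$.

We claim that $F\ne0$. Let $\kappa_\sharp:=\sqrt{a_\sharp b_\sharp}>0$. As $y\to+\infty$,
\[
e^{\kappa_\sharp y}F(x,y)\to-2\kappa_\sharp f'+(\mu_\sharp-W)f,
\]
where $f$ is a nonzero real solution of $\HH f=\mu_*f$. If this limit vanished a.e., then $f$ would solve a first order linear equation and would have no zero, contrary to Remark \ref{rem:zero}.

So the residual has norm at least $c\delta$. The residual of $u$ is zero, and $u\mapsto(\HH+\delta W-\mu)u-u^3$ is Lipschitz from bounded sets of $H^2$ to $L^2$. Hence $\|u-U_\delta\|_{H^2}\ge c\delta$. \qed

\end{document}
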